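\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title[Open nodal lines]{A short proof of the Toth--Wigman asymptotics for open nodal lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Toth and Wigman on the expected number of points at which the nodal set of a random wave meets the boundary of a smooth planar domain. Green's formula replaces the boundary traces of the eigenfunctions by their inner products with an explicit wave supported in the interior, and Rellich's identity controls the glancing directions. The proof needs no boundary parametrix, no analysis of the wave kernel at the boundary, and no Tauberian theorem.
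\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, and let $\varphi_j$ be a real orthonormal basis of Dirichlet eigenfunctions,
\[
-\Delta\varphi_j=\lambda_j^2\varphi_j,\qquad \varphi_j|_{\partial\Omega}=0 .
\]
Given independent standard Gaussian variables $a_j$, the random waves of the long and the short energy window are
\[
\Phi^L_a=\sum_{\lambda_j\in[0,\lambda]}a_j\varphi_j,\qquad
\Phi^S_a=\sum_{\lambda_j\in[\lambda,\lambda+1]}a_j\varphi_j .
\]
Write $\mathcal N^{L,S}_a=\{x\in\Omega:\Phi^{L,S}_a(x)=0\}$ for their nodal sets. The endpoints of the open nodal lines are counted by
\[
\Z^{L,S}(\lambda)=\E\,\#\big(\overline{\mathcal N^{L,S}_a}\cap\partial\Omega\big).
\]

Billiard trajectories are understood in the generalized sense of Melrose and Sj\"ostrand \cite{MS}. They move along straight lines at unit speed in $\Omega$, are reflected when they hit $\partial\Omega$ transversally, and may graze the boundary or glide along it. A point $q\in\partial\Omega$ is \emph{non-recurrent} if the inward directions in which a trajectory can leave $q$ and later return to $q$ form a set of measure zero. We write $\ell(\partial\Omega)$ for the length of the boundary.

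\begin{theorem}[Toth and Wigman \cite{TW}]\label{main}
If every point of $\partial\Omega$ is non-recurrent, then as $\lambda\to\infty$,
\[
\text{\rm(i)}\quad \Z^L(\lambda)=\frac{\ell(\partial\Omega)}{\sqrt6\,\pi}\,\lambda+o(\lambda),
\qquad\quad
\text{\rm(ii)}\quad \Z^S(\lambda)=\frac{\ell(\partial\Omega)}{2\pi}\,\lambda+o(\lambda).
\]
\end{theorem}

\begin{remark}
In \cite{TW} the hypothesis is phrased in terms of the billiard map. On a general smooth domain that map does not describe trajectories which become tangent to the boundary. The hypothesis is applied in \cite[\S5]{TW} through the generalized flow, and we have stated it in that form. Only loops which are transversal to $\partial\Omega$ at both ends matter below.
\end{remark}

Part (ii) agrees with a prediction of Blum, Gnutzmann and Smilansky \cite{BGS}. The Kac--Rice formula reduces the theorem to a pointwise Weyl law for the normal derivatives $\partial_\nu\varphi_j$ and their tangential derivatives, in windows of unit length, and this law is the main difficulty. Following Zelditch \cite{Z}, Toth and Wigman approach it by restricting the wave kernel to the boundary. They use propagation of singularities, the conormal expansion at $t=0$ of Ivrii \cite{I} and Melrose \cite{M}, Hadamard's variational formula, the local Weyl law of \cite{HZ} and a Tauberian theorem. For the long window they also use Seeley's parametrix. The status of such pointwise laws is discussed in \cite[\S1.2]{HHHZ}. For manifolds with concave boundary, Sogge and Zelditch \cite{SZ2} proved the law without tangential derivatives by means of the Melrose--Taylor parametrix.

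We prove the required law (Proposition \ref{weyl}) directly. Take a superposition of plane waves which focuses at a boundary point $q$ and enters $\Omega$ transversally. By Green's formula, the part of $\partial_\nu\varphi_j(q)$ carried by these directions is essentially the inner product of $\varphi_j$ with a piece of the outgoing wave. This piece is supported away from the boundary. Its evolution is explicit for short times, and by non-recurrence it is almost orthogonal to its initial state afterwards. The remaining directions never have to be propagated, because Rellich's identity shows that a small set of tangential frequencies contributes little. Apart from standard facts (elliptic regularity, stationary phase, the definition of the wave front set), we quote only the qualitative propagation theorem of Melrose and Sj\"ostrand between interior points, which is also used in \cite{TW}.

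Several ingredients come from earlier work. The Rellich bound for a spectral window is due to Barnett and Hassell \cite{BH} and Xu \cite{X}, after \cite{R,HT}. Han, Hassell, Hezari and Zelditch \cite{HHHZ} use Green's formula to move pairings with boundary traces into the interior, and they find the density $\sqrt{1-\xi^2}$ of Proposition \ref{weyl} for smoothed windows away from glancing. Removing a small neighbourhood of the looping directions is the device of \cite{DG,SZ1}. The geometric proof of the Kac--Rice formula is in the spirit of Edelman and Kostlan \cite{EK}.

\section{A preliminary lemma on the boundary trace}

We treat the components of $\partial\Omega$ one at a time. Let $q:\R/\ell\mathbb Z\to\partial\Omega$ parametrize one of them by arclength, and let $\nu$ be the outward unit normal. Near this component we use the coordinates $(\theta,n)$ given by $x=q(\theta)-n\nu(\theta)$. The \emph{boundary trace} of a function $u$ is $V(\theta)=\partial_\nu u(q(\theta))$, and that of $\varphi_j$ is denoted by $v_j$.

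\begin{lemma}\label{nodal}
Let $\Phi\in C^\infty(\overline\Omega)$ be real and vanish on $\partial\Omega$, and suppose that its boundary trace $V$ has only simple zeros. Then $q(\theta)$ lies in the closure of $\{x\in\Omega:\Phi(x)=0\}$ if and only if $V(\theta)=0$.
\end{lemma}

\begin{proof}
Write $\Phi=n\Psi(\theta,n)$, where $\Psi$ is smooth and $\Psi(\theta,0)=-V(\theta)$. If $V(\theta)\ne0$, then $\Psi$ has no zeros near $(\theta,0)$. If $V(\theta)=0$, then $\partial_\theta\Psi(\theta,0)\neq0$, and the implicit function theorem gives an arc of zeros, parametrized by $n$, which ends at $(\theta,0)$.
\end{proof}

\section{A Kac--Rice formula}

For a bounded interval $I$, put
\[
c_{11}(\theta;I)=\sum_{\lambda_j\in I}v_j(\theta)^2,\quad
c_{12}(\theta;I)=\sum_{\lambda_j\in I}v_j(\theta)v_j'(\theta),\quad
c_{22}(\theta;I)=\sum_{\lambda_j\in I}v_j'(\theta)^2 .
\]
The following classical formula is proved in the appendix.

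\begin{proposition}\label{KR}
Suppose that $c_{11}c_{22}>c_{12}^2$ for all $\theta$. Then almost surely all zeros of $V_a=\sum_{\lambda_j\in I}a_jv_j$ are simple, and their expected number is
\[
\frac1\pi\int_0^\ell\sqrt{\frac{c_{22}}{c_{11}}-\Big(\frac{c_{12}}{c_{11}}\Big)^2}\,d\theta .
\]
\end{proposition}

\section{Asymptotics for the short window}

\subsection{Notation and the pointwise Weyl law}
Let $\lambda\ge1$, and let $I_\lambda$ be either $[\lambda,\lambda+1]$ or $(\lambda,\lambda+1]$. Unmarked norms are $L^2$ norms, and $\hat h(s)=\int e^{-its}h(t)\,dt$ for $h$ on $\R$. We expand a boundary trace as $V=\sum_m V_me^{im\theta}$, where $m\in(2\pi/\ell)\mathbb Z$. For a continuous function $f:\R\to\mathbb C$ of at most linear growth, set
\[
f(D/\lambda)V(\theta)=\sum_m f(m/\lambda)V_me^{im\theta},
\]
and define the seminorms
\begin{align*}
M_{\lambda,\theta}(f)&=\lambda^{-3/2}\Big(\sum_{\lambda_j\in I_\lambda}|f(D/\lambda)v_j(\theta)|^2\Big)^{1/2},\\
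M(f)&=\frac1\pi\Big(\int_{-1}^1|f(\xi)|^2\sqrt{1-\xi^2}\,d\xi\Big)^{1/2}.
\end{align*}

\begin{proposition}\label{weyl}
If every point of $\partial\Omega$ is non-recurrent, then for each such $f$ we have $M_{\lambda,\theta}(f)\to M(f)$ as $\lambda\to\infty$, uniformly in $\theta$.
\end{proposition}

Let $\B_\lambda$ be the $L^2$ unit ball in the complex span of $\{\varphi_j:\lambda_j\in I_\lambda\}$. For every linear functional $\Lambda$ on this span,
\begin{equation}\label{dual}
\Big(\sum_{\lambda_j\in I_\lambda}|\Lambda\varphi_j|^2\Big)^{1/2}=\sup_{u\in\B_\lambda}|\Lambda u| .
\end{equation}
By the spectral theorem and elliptic regularity, every $u\in\B_\lambda$ satisfies
\begin{equation}\label{basic}
\|(\Delta+\lambda^2)u\|\le3\lambda,\qquad \|u\|_{H^N(\Omega)}\le C_N\lambda^N .
\end{equation}
Since $u$ vanishes on $\partial\Omega$, Green's formula gives, for $w\in C^\infty(\overline\Omega)$,
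\begin{equation}\label{green}
\Big|\int_{\partial\Omega}w\,\partial_\nu u+\int_\Omega u\,(\Delta+\lambda^2)w\Big|
=\Big|\int_\Omega w\,(\Delta+\lambda^2)u\Big|\le3\lambda\|w\| .
\end{equation}

\subsection{An upper bound}
This subsection makes no assumption on the billiard.

\begin{lemma}\label{upper}
There is a constant $C_\Omega$ such that
\begin{equation}\label{rellich}
\|\partial_\nu u\|_{L^2(\partial\Omega)}\le C_\Omega\lambda\qquad(u\in\B_\lambda),
\end{equation}
and, for every continuous $f$ of at most linear growth,
\begin{equation}\label{bound}
\limsup_{\lambda\to\infty}\ \sup_\theta M_{\lambda,\theta}(f)\le C_\Omega\|f\|_{L^2(-1,1)} .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{rellich} we may assume that $u$ is real. Let $X$ be a smooth vector field on $\overline\Omega$ equal to $\nu$ on $\partial\Omega$. The divergence theorem, applied to $2(X\cdot\nabla u)\nabla u+(\lambda^2u^2-|\nabla u|^2)X$, gives Rellich's identity
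\begin{multline*}
\int_{\partial\Omega}(\partial_\nu u)^2=\int_\Omega\Big(2(X\cdot\nabla u)(\Delta+\lambda^2)u\\
+2\sum_{i,k}\partial_iX_k\,\partial_iu\,\partial_ku+(\lambda^2u^2-|\nabla u|^2)\operatorname{div}X\Big).
\end{multline*}
The right side is $O(\lambda^2)$ by \eqref{basic}.

For \eqref{bound}, it suffices by \eqref{dual} to estimate $\sum_m|f(m/\lambda)||V_m|$, where $V$ is the boundary trace of $u\in\B_\lambda$. Fix $\eps>0$ and split the sum into three ranges.

\emph{The range $|m|\le(1+\eps)\lambda$.} By Cauchy--Schwarz, \eqref{rellich} and convergence of Riemann sums, the contribution is at most
\[
C\lambda\Big(\sum_{|m|\le(1+\eps)\lambda}|f(m/\lambda)|^2\Big)^{1/2}
\le C'\lambda^{3/2}\big(\|f\|_{L^2(-1-\eps,1+\eps)}+o(1)\big),
\]
where $C$ and $C'$ depend only on $\Omega$.

\emph{The range $(1+\eps)\lambda<|m|\le\lambda^{9/8}$.} Here $\kappa_m=\sqrt{m^2-\lambda^2}$ lies between $c_\eps|m|$ and $|m|$, with $c_\eps>0$. Choose $z_m$ of modulus one with $z_mV_m=|V_m|$. Summing over this range only, put
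\[
w_0=\sum z_m e^{-im\theta-\kappa_mn},\qquad w=\eta(n)w_0,
\]
where $\eta$ is a fixed cutoff to the collar, equal to $1$ near $n=0$. We have $(\partial_n^2+\partial_\theta^2+\lambda^2)w_0=0$ and $\Delta=\partial_n^2+(1+O(n))\partial_\theta^2+O(1)\partial_\theta+O(1)\partial_n$. Hence
\[
|(\Delta+\lambda^2)w|\le C\big(n|\partial_\theta^2w_0|+|\partial_\theta w_0|+|\partial_nw_0|+|w_0|\big),
\]
and Parseval's identity in $\theta$ gives
\[
\|(\Delta+\lambda^2)w\|^2+\lambda^2\|w\|^2\le C\sum\int_0^\infty(n^2m^4+m^2)e^{-2\kappa_mn}\,dn\le C_\eps\sum|m| .
\]
The last sum is $O(\lambda^{9/4})$. So \eqref{green} yields $\ell\sum|V_m|=\int_{\partial\Omega}w\,\partial_\nu u=O_\eps(\lambda^{9/8})$. Since $f(m/\lambda)=O(\lambda^{1/8})$, this range contributes $O_\eps(\lambda^{5/4})$.

\emph{The range $|m|>\lambda^{9/8}$.} The trace theorem and \eqref{basic} give $|V_m|\le C_N\lambda^{N+2}|m|^{-N}$ for every $N$. Taking $N$ large, the contribution is $O(1)$.

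Divide by $\lambda^{3/2}$, let $\lambda\to\infty$, and then let $\eps\to0$.
\end{proof}

\subsection{The spectral measure of an outgoing wave}\label{outgoing}
Let $E(t,x,y)$ be the kernel of $\cos(t\sqrt{-\Delta})$ with Dirichlet conditions, regarded as a distribution on the open set $\R\times\Omega\times\Omega$. We use propagation of singularities in the following standard form; see \cite{MS}, \cite[Chapter XXIV and Proposition 29.3.2]{H} or \cite{PS}.

\begin{theorem}[Melrose and Sj\"ostrand]\label{prop}
If $(t,x,y;\tau,\xi,\eta)\in\WF(E)$ and $\tau\ne0$, then there is a billiard trajectory $\gamma$ with
\[
\gamma(0)=y,\quad\gamma'(0)=\eta/\tau,\quad\gamma(t)=x,\quad\gamma'(t)=-\xi/\tau .
\]
\end{theorem}

Fix $\theta_0$ such that $q_0=q(\theta_0)$ is non-recurrent. Fix also $\sigma\in C^\infty(S^1)$ whose support consists of directions pointing strictly into $\Omega$ at $q_0$. For all small $\delta>0$ and all $\theta$ near $\theta_0$,
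\begin{equation}\label{cone}
q(\theta)+r\omega\in\Omega,\quad q(\theta)-r\omega\notin\overline\Omega
\qquad(\omega\in\supp\sigma,\ 0<r\le5\delta).
\end{equation}
We also take $5\delta$ smaller than the distance from $q(\theta)$ to the other boundary components. Choose $\psi\in C_c^\infty((\delta,2\delta))$ with $\psi\ge0$ and $\int\psi=1$. In polar coordinates $x=q(\theta)+r\omega$, define
\[
JF(x)=e^{i\lambda r}r^{-1/2}\sigma(\omega)F(r)\quad\text{for } F\in C_c^\infty((0,5\delta)),\qquad g=J\psi .
\]
Then $JF\in C_c^\infty(\Omega)$ and $\langle JF,JG\rangle=\|\sigma\|^2\int F\overline G\,dr$.

\begin{lemma}\label{interior}
For fixed $\delta$, as $(\lambda,\theta)\to(\infty,\theta_0)$,
\[
\sum_{\lambda_j\in I_\lambda}|\langle g,\varphi_j\rangle|^2\longrightarrow\frac{\|\sigma\|^2}{2\pi}\int_0^1|\hat\psi(s)|^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $H=\sqrt{-\Delta}-\lambda$, and let $\mu$ be the measure which puts mass $|\langle g,\varphi_j\rangle|^2$ at $\lambda_j-\lambda$ for each $j$. Its Fourier transform is $\hat\mu(t)=\langle e^{-itH}g,g\rangle$. We shall show that
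\begin{equation}\label{char}
\hat\mu(t)\longrightarrow\|\sigma\|^2\int\psi(r-t)\psi(r)\,dr\qquad\text{in }\mathcal D'(\R).
\end{equation}
Since $|\hat\mu|\le\|\sigma\|^2\|\psi\|^2$, the convergence then holds in $\mathcal S'(\R)$, so that $\mu\to(2\pi)^{-1}\|\sigma\|^2|\hat\psi(s)|^2ds$ in $\mathcal S'(\R)$. The lemma follows by squeezing the indicator of the unit interval between test functions. As $\hat\mu(-t)=\overline{\hat\mu(t)}$, it is enough to prove \eqref{char} uniformly on $[0,3\delta]$ and in $\mathcal D'((2\delta,\infty))$.

\emph{Short times.} From
\[
\Delta\big(r^{-1/2}\sigma G(r)\big)=r^{-1/2}\sigma G''+r^{-5/2}(\sigma''+\sigma/4)G
\]
with $G=e^{i\lambda r}F$, we obtain, with errors in $L^2(\Omega)$,
\[
(H+2\lambda)HJF=(-\Delta-\lambda^2)JF=-2i\lambda JF'+O(1).
\]
Because $H+2\lambda\ge\lambda$, this shows that $HJF=O(1)$ for every $F$. In particular $HJF'=O(1)$, so $(H+2\lambda)(HJF+iJF')=O(1)$, and therefore
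\[
HJF=-iJF'+O(\lambda^{-1}).
\]
This holds uniformly for the translates $F=\psi_t=\psi(\cdot-t)$ with $0\le t\le3\delta$. Hence
\[
\frac{d}{dt}\,e^{itH}J\psi_t=e^{itH}\big(iHJ\psi_t-J\psi_t'\big)=O(\lambda^{-1}),
\]
so $e^{-itH}g=J\psi_t+O(\lambda^{-1})$. Pairing with $g$ gives \eqref{char} on $[0,3\delta]$.

\emph{Long times.} Let $\rho\in C_c^\infty((2\delta,\infty))$. The limit in \eqref{char} vanishes on $\supp\rho$, so we must show that $\int\rho\hat\mu\to0$. Since $\hat\rho(-\lambda-\lambda_j)\to0$ uniformly in $j$,
\begin{equation}\label{pairing}
\int\rho(t)\hat\mu(t)\,dt=2\iiint E(t,x,y)\,e^{i\lambda t}\rho(t)\,\overline{g(x)}\,g(y)\,dt\,dx\,dy+o(1).
\end{equation}
Here $E$ is tested against an oscillating function with phase
\[
\phi_\theta=t-|x-q(\theta)|+|y-q(\theta)| .
\]
Let $B$ be the set of $\omega\in\supp\sigma$ such that
\[
(t,\ q_0+r'\omega',\ q_0+r\omega;\ 1,\ -\omega',\ \omega)\in\WF(E)
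\]
for some $t\in\supp\rho$, $r,r'\in\supp\psi$ and $\omega'\in\supp\sigma$. The covector here is $d\phi_{\theta_0}$. Since $\WF(E)$ is closed, $B$ is compact.

If $\omega\in B$, Theorem \ref{prop} gives a trajectory which starts at $q_0+r\omega$ with velocity $\omega$ and is at $q_0+r'\omega'$ with velocity $\omega'$ at time $t>r'$. By \eqref{cone}, it is at $q_0$ at time $t-r'$. Preceded by the segment from $q_0$ to $q_0+r\omega$, it is a loop at $q_0$ with initial direction $\omega$. Thus $B$ has measure zero.

Given $\eps>0$, we can therefore write $\sigma=\sigma_1+\sigma_2$, with both terms smooth and supported in $\supp\sigma$, so that $\|\sigma_1\|\le\eps$ and $\sigma_2$ vanishes near $B$. Split the factor $g(y)$ in \eqref{pairing} accordingly. Since $\cos(t\sqrt{-\Delta})$ is a contraction, $\sigma_1$ contributes at most $2\eps\|\rho\|_{L^1}\|\sigma\|\|\psi\|^2$.

For $\sigma_2$, the graph of $d\phi_\theta$ over the support of the amplitude is a compact set. It is disjoint from $\WF(E)$ for $\theta=\theta_0$, hence for all nearby $\theta$. The same is true of $-d\phi_\theta$, because $E$ is real. The amplitude is independent of $\lambda$ and bounded in $C_c^\infty$. By the characterization of the wave front set by oscillatory test functions \cite[Proposition 1.3.2]{D}, this contribution is $O(\lambda^{-\infty})$ uniformly for $\theta$ near $\theta_0$. Since $\eps$ is arbitrary, $\int\rho\hat\mu\to0$.
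\end{proof}

\subsection{From the interior to the boundary}

\begin{lemma}\label{transversal}
If $q(\theta_0)$ is non-recurrent and $\alpha\in C_c^\infty((-1,1))$, then $M_{\lambda,\theta}(\alpha)\to M(\alpha)$ as $(\lambda,\theta)\to(\infty,\theta_0)$.
\end{lemma}

\begin{proof}
Let $\omega_1=\omega\cdot q'(\theta_0)$ and $\omega_2=-\omega\cdot\nu(\theta_0)$. We use the construction of \S\ref{outgoing} with $\sigma(\omega)=\omega_2\,\alpha(-\omega_1)$ for $\omega_2>0$, and $\sigma(\omega)=0$ otherwise. Since $d\omega=d\omega_1/\omega_2$ on the inward half circle,
\begin{equation}\label{sigma}
\|\sigma\|=\pi M(\alpha),\qquad\int_{S^1}e^{is\omega_1}\sigma(\omega)\,d\omega=\hat\alpha(s).
\end{equation}
Below, $O(\cdot)$ is uniform in $\delta$, while $O_\delta(\cdot)$ and $o(\cdot)$ refer to fixed $\delta$. Put
\[
w(x)=\int_{S^1}e^{i\lambda(x-q(\theta))\cdot\omega'}\sigma(\omega')\,d\omega',\qquad\chi(r)=\int_r^\infty\psi .
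\]
Then $w$ is bounded and $(\Delta+\lambda^2)w=0$, while $\chi=1$ for $r\le\delta$ and $\chi=0$ for $r\ge2\delta$.

At $x=q(\theta)+r\omega$, the stationary points of the integral are $\omega'=\pm\omega$. If $x\in\overline\Omega$ and $0<r\le2\delta$, then $\sigma(-\omega)=0$ by \eqref{cone}. For such $x$, stationary phase shows that both $w$ and $(i\lambda)^{-1}\partial_rw$ are equal to
\begin{equation}\label{sp}
\sqrt{\frac{2\pi}{\lambda r}}\;e^{i(\lambda r-\pi/4)}\sigma(\omega)+O\big((\lambda r)^{-3/2}\big).
\end{equation}
Consequently $\|\chi w\|_{L^2(\Omega)}=O(\sqrt{\delta/\lambda})$, and in $\Omega$
\[
(\Delta+\lambda^2)(\chi w)=-2\psi\,\partial_rw+w\,\Delta\chi=-e^{i\pi/4}\sqrt{8\pi\lambda}\;g+O_\delta(\lambda^{-1/2}).
\]
By \eqref{green}, uniformly for $u\in\B_\lambda$,
\begin{equation}\label{inside}
\int_{\partial\Omega}\chi w\,\partial_\nu u=e^{i\pi/4}\sqrt{8\pi\lambda}\int_\Omega gu+O(\sqrt{\delta\lambda})+o(\lambda^{1/2}).
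\end{equation}

To evaluate the left side, let $W(s)=(\chi w)(q(\theta+s/\lambda))$ for $|s|\le\lambda\ell/2$, and $W(s)=0$ otherwise. Since $\lambda\big(q(\theta+s/\lambda)-q(\theta)\big)\to s\,q'(\theta_0)$, we have $W(s)\to\hat\alpha(s)$ pointwise by \eqref{sigma}. At these boundary points $\lambda r\ge c|s|$ for some $c>0$, and the main term of \eqref{sp} vanishes by \eqref{cone}. Thus $|W(s)|\le C(1+|s|)^{-3/2}$, and $W\to\hat\alpha$ in $L^2(\R)$ by dominated convergence. Let $V$ be the boundary trace of $u$. Using Cauchy--Schwarz with \eqref{rellich}, the rapid decay of $\hat\alpha$, and then Fourier inversion, we get
\begin{align*}
\int_{\partial\Omega}\chi w\,\partial_\nu u&=\int_{-\ell/2}^{\ell/2}W(\lambda s)V(\theta+s)\,ds\\
&=\int_\R\hat\alpha(\lambda s)V(\theta+s)\,ds+o(\lambda^{1/2})
=\frac{2\pi}{\lambda}\,\alpha(D/\lambda)V(\theta)+o(\lambda^{1/2}).
\end{align*}
Comparison with \eqref{inside} gives, uniformly for $u\in\B_\lambda$,
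\[
\lambda^{-3/2}\alpha(D/\lambda)V(\theta)=e^{i\pi/4}\sqrt{2/\pi}\int_\Omega gu+O(\sqrt\delta)+o(1).
\]
Take absolute values and the supremum over $u$. By \eqref{dual}, Lemma \ref{interior} and \eqref{sigma},
\[
M_{\lambda,\theta}(\alpha)=M(\alpha)\Big(\int_0^1|\hat\psi(s)|^2\,ds\Big)^{1/2}+O(\sqrt\delta)+o(1).
\]
Finally, $|\hat\psi(s)-1|\le2\delta$ on $[0,1]$. The lemma follows on letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weyl}]
Let $\alpha\in C_c^\infty((-1,1))$. Lemma \ref{transversal} holds for every $\theta_0$, so by compactness $M_{\lambda,\theta}(\alpha)\to M(\alpha)$ uniformly in $\theta$. The triangle inequality and \eqref{bound}, applied to $f-\alpha$, then give
\[
\limsup_{\lambda\to\infty}\ \sup_\theta|M_{\lambda,\theta}(f)-M(f)|\le(C_\Omega+1)\|f-\alpha\|_{L^2(-1,1)} .
\]
The right side can be made arbitrarily small by the choice of $\alpha$.
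\end{proof}

\section{Concluding the proof of Theorem \ref{main}}

Apply Proposition \ref{weyl} to $f=1$, $f=i\xi$ and $f=1+i\xi$. The corresponding values of $M_{\lambda,\theta}(f)^2$ are
\[
\lambda^{-3}c_{11},\qquad\lambda^{-5}c_{22},\qquad\lambda^{-3}c_{11}+2\lambda^{-4}c_{12}+\lambda^{-5}c_{22},
\]
and those of $M(f)^2$ are $\frac1{2\pi}$, $\frac1{8\pi}$ and $\frac1{2\pi}+\frac1{8\pi}$. Hence for $I=I_\lambda$, uniformly in $\theta$,
\begin{equation}\label{short}
c_{11}=\frac{\lambda^3}{2\pi}+o(\lambda^3),\qquad c_{12}=o(\lambda^4),\qquad c_{22}=\frac{\lambda^5}{8\pi}+o(\lambda^5).
\end{equation}
Next, cut $[0,\lambda]$ into the intervals $(\lambda-k,\lambda-k+1]$, for integers $1\le k\le\lambda-1$, and a remainder contained in $[0,2]$. Summing \eqref{short} gives for $I=[0,\lambda]$, uniformly in $\theta$,
\[
c_{11}=\frac{\lambda^4}{8\pi}+o(\lambda^4),\qquad c_{12}=o(\lambda^5),\qquad c_{22}=\frac{\lambda^6}{48\pi}+o(\lambda^6).
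\]

In both cases $c_{11}c_{22}>c_{12}^2$ for large $\lambda$, so Proposition \ref{KR} applies. Its integrand is $\lambda/\sqrt6+o(\lambda)$ for the long window and $\lambda/2+o(\lambda)$ for the short one. By Lemma \ref{nodal}, the zeros of $V_a$ are almost surely the points at which the closure of the nodal set meets the given boundary component. Adding the contributions of the components proves (i) and (ii). \qed

\appendix

\section{Proof of Proposition \ref{KR}}

Let $b(\theta)=(v_j(\theta))_{\lambda_j\in I}\in\R^N$, so that $V_a=a\cdot b$. By hypothesis, $b$ and $b'$ are linearly independent at every point. The set $\{(\theta,a):a\cdot b(\theta)=a\cdot b'(\theta)=0\}$ is therefore a manifold of dimension $N-1$, and its projection to $\R^N$ has measure zero. So almost surely all zeros of $V_a$ are simple.

Divide the circle $\R/\ell\mathbb Z$ into $2^k$ equal arcs, and let $S_k$ be the number of arcs at whose endpoints $V_a$ has opposite signs. Almost surely, $S_k$ increases to the number of zeros of $V_a$ as $k\to\infty$. By rotation invariance of the Gaussian measure, $V_a(\theta)V_a(\theta')<0$ with probability $1/\pi$ times the angle between $b(\theta)$ and $b(\theta')$. Thus $\pi\,\E S_k$ is the length of a geodesic polygon inscribed in the spherical curve $b/|b|$, and it tends to the length of that curve. The speed of the curve is $\sqrt{c_{11}c_{22}-c_{12}^2}/c_{11}$, so monotone convergence gives the formula. \qed

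\end{document}
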